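\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}

\title{Dynamic Range $k$-Frequency, Least Frequent Element\\ and Frequency Selection in $O(n^{0.581})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an array of up to $n$ colors that changes by insertions and deletions. A frequency query specifies a range of $A$ and two bounds $k_1\le k_2$. It asks how many colors occur between $k_1$ and $k_2$ times in the range, and for one such color. Range $k$-frequency, both versions of range least frequent element, range mode, and selection of the $j$th most frequent color all reduce to this query. We support updates and frequency queries in $O(n^{0.581})$ time, using $O(n^{1.42})$ space. For $k$-frequency and least frequent element, the best published bound we know is the $\tO(n^{2/3})$ of El-Zein, He, Munro and Sandlund, whose $k$-frequency structure is Monte Carlo and needs updates that do not depend on earlier answers. Our structure never errs and needs no such assumption. Its update time is worst-case, and its query time holds with high probability. It is also faster than the published $O(n^{0.6524})$ bound for the special case of range mode.
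\end{abstract}

\section{Introduction}

Every range of an array has a frequency distribution, which records how often each color occurs in it. The mode is the top of this distribution and the least frequent element is the bottom. A $k$-frequency query, which asks for a color that occurs exactly $k$ times, probes an arbitrary point of it.

El-Zein, He, Munro and Sandlund \cite{EHMS} showed that all three questions can be answered in a changing array in $\tO(n^{2/3})$ time per operation. For mode and least frequent element, that exponent is conditionally optimal among combinatorial data structures \cite{JX}. Fast matrix multiplication has since lowered it slightly for the mode \cite{SX,GPVX}. Those improvements go through min-plus products, which find an extreme frequency and discard the rest of the distribution. We show that every point of the distribution can be reached, and considerably faster. Table~\ref{bounds} compares the bounds.

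\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Query Type & Query and Update Time & Space & Citation\\
\hline
Mode & $O(n^{2/3})$ & $O(n)$ & \cite{EHMS}\\
 & $O(n^{0.6524})$ & $O(n^{1.3262})$ & \cite{GPVX}\\
\hline
Least frequent, allowing zero & $\tO(n^{2/3})$ & $O(n)$ & \cite{EHMS}\\
Least frequent, present in range$^\dagger$ & $\tO(n^{2/3})$ & $\tO(n)$ & \cite{EHMS}\\
$k$-frequency$^\dagger$ & $\tO(n^{2/3})$ & $\tO(n)$ & \cite{EHMS}\\
Counting colors by frequency & $O(n^{2/3})$ & $O(n)$ & \cite{EHMS}\\
\hline
All of the above, and selection & $O(n^{0.581})$ & $O(n^{1.42})$ & this paper\\
\hline
\end{tabular}
\caption{Dynamic range frequency queries. Results marked $\dagger$ are Monte Carlo and assume that updates do not depend on earlier answers.}
\label{bounds}
\end{table}

\subsection{Our Results}

A \emph{frequency query} consists of a range of $A$ and integers $0\le k_1\le k_2$. A color of $A$ \emph{qualifies} if its number of occurrences in the range lies in $[k_1,k_2]$. The query returns the number of qualifying colors and, if there are any, one of them. Let
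\[
\tau=\frac{7+2\sqrt{37}}{33}=0.58077\ldots,
\]
the positive root of $33\tau^2-14\tau-3=0$.

\begin{theorem}\label{main}
For every $\eps>0$ there is a randomized data structure for an initially empty array of at most $n$ elements with the following properties.
\begin{enumerate}
\item Inserting, deleting or changing an element takes $O(n^{\tau+\eps})$ worst-case time.
\item A frequency query takes $O(n^{\tau+\eps})$ time with high probability.
\item The structure is initialized in $\tO(n)$ time and occupies $O(n^{1.42})$ space.
\end{enumerate}
The answers are always correct and do not depend on the random choices. The bounds therefore hold even if each operation is chosen after seeing all earlier answers.
\end{theorem}

Section~\ref{others} derives the other queries of Table~\ref{bounds} from this theorem. The speed costs superlinear space and the use of randomness, and we do not claim that $\tau$ is optimal.

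The structure represents the frequency distribution of a range as a polynomial, whose change over a batch of updates is a matrix product. Computing that product in full is too slow, so we compress it twice. Exponents are reduced modulo a small number, and columns are hashed together. Both steps cause collisions, and updates never resolve them. Instead, each query lists and subtracts the few collisions in the entries it reads.

Listing the collisions between exponents needs only approximate frequencies. With additive error about $\sigma$, these are cheaper to maintain than exact frequencies by a factor $\sigma^3$: one factor $\sigma$ for each end of the range, and one because an approximation survives $\sigma$ updates. We also write the approximate frequency into the exponent. This lets a query combine approximate counts far from a threshold with exact counts near it, without counting any color twice.

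Section~\ref{previous} discusses earlier work and Section~\ref{prelim} collects the tools we use. Section~\ref{setup} divides the colors into groups and describes what is stored. Section~\ref{threshold} counts within one group, and Section~\ref{update} treats updates. Sections~\ref{kfreq} and~\ref{others} answer queries on the whole array. The appendix proves two standard lemmas and makes the update bound worst-case.

\section{Previous Work}\label{previous}

\subsection{Static and Batched Queries}

Range mode was introduced by Krizanc, Morin and Smid \cite{KMS}. In linear space, Chan et al.\ obtained query time $O(\sqrt{n/\log n})$ for the mode \cite{C14} and $O(\sqrt n)$ for the least frequent element \cite{C15}. Vassilevska Williams and Xu \cite{VX} first used matrix multiplication to answer $n$ offline mode queries in $O(n^{1.5-\eps})$ time. Recently di Gravina \cite{dG} reached $O(n^{1.395})$.

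We borrow two ideas from this line of work. Chi, Duan, Xie and Zhang \cite{CDXZ} compute monotone min-plus products by counting modulo a random prime and removing false matches with the help of rounded values. Di Gravina \cite{dG} organizes those rounded values into rectangles, separately for each color. Both remove false matches offline, for all requested entries. We also use the idea of hashing several entries of a matrix product into one, as in Pagh's compressed matrix multiplication \cite{Pagh}.

\subsection{Dynamic Queries}

Chan et al.\ \cite{C14} supported dynamic range mode in $\tO(n^{2/3})$ time and $O(n^{4/3})$ space. El-Zein et al.\ \cite{EHMS} reduced the space to linear by recording, for each span between two endpoints, how many colors have each frequency. These histograms gave the first dynamic structures for least frequent element and $k$-frequency, and our polynomials are a compressed form of them.

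Sandlund and Xu \cite{SX} obtained $O(n^{0.656})$ time for the mode. They recompute matrix products periodically and inspect recently changed colors directly, as we do. Gu, Polak, Vassilevska Williams and Xu \cite{GPVX} improved this to $O(n^{0.6524})$, deterministically. Both figures use the matrix multiplication bounds known at the time.

\subsection{Lower Bounds}

Under the combinatorial $4$-clique hypothesis, Jin and Xu \cite{JX} showed that combinatorial structures for dynamic range mode and least frequent element need $n^{2/3-o(1)}$ time per operation. For unrestricted structures, the reduction from the multiphase problem in \cite{C14} gives $n^{1/2-o(1)}$ if the online matrix-vector conjecture \cite{HKNS} holds.

\section{Preliminaries}\label{prelim}

We use a word RAM with $\Theta(\log n)$-bit words, and $\tO$ hides powers of $\log n$. High probability means probability at least $1-n^{-d}$ for any constant $d$ fixed in advance. Ranges are half-open. We assume that $n$ is a large power of two and that $\eps\le0.01$. Changing an element counts as a deletion followed by an insertion.

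We keep $A$ in a balanced tree with subtree sizes, and keep the occurrences of each color in a tree of the same kind. The frequency of a given color in a given range can then be found in $\tO(1)$ time. We call this \emph{evaluating} the color.

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix over $\mathbb Q$. This function is monotone, convex, and symmetric in its arguments \cite{LR}. We use the following rectangular extension of OpenAI's bound $\omega\le9/4$ \cite{OAI}.

\begin{lemma}[Uzna\'nski {\cite[Theorem 1.1]{Uz}}; see also \cite{ABZ}]\label{rect}
If $a\ge b\ge c>ab/(a+b)$, then
\[
\omega(a,b,c)\le\frac{a+b+c}{2}+\frac14\Big(\frac{ab}{c}+\frac{ac}{b}+\frac{bc}{a}\Big).
\]
\end{lemma}

The next two lemmas are standard, and Appendix~\ref{tools} proves them. The second goes back to \cite{DS,LO}.

\begin{lemma}\label{ring}
For each fixed $\eps>0$ one can choose an integer $M$ with $n<M=O(n)$ so that the following holds for all $a,b,c\in[0,1]$ and $p\le n$. A product of dimensions $O(n^a)\times O(n^b)\times O(n^c)$ over $\mathbb Z_M[y]/(y^p-1)$ takes $O(p\,n^{\omega(a,b,c)+\eps})$ time.
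\end{lemma}

\begin{lemma}\label{counters}
Consider $s$ nonnegative counters that start at zero. In each round they are increased by at most $\Delta$ in total, and then a largest one is reset to zero. Counters may also be lowered at any time. Then no counter ever exceeds $\Delta(1+2\ln 2s)$.
\end{lemma}

Finally, we turn insertions and deletions into changes at fixed positions.

\begin{lemma}[Willard \cite{W}]\label{file}
A sequence of at most $s$ items can be kept in order in an array of $O(s)$ slots, deterministically, with $O(\log^2 s)$ worst-case time and item moves per insertion or deletion.
\end{lemma}

A \emph{slot update} fills an empty slot or clears an occupied one. A move is a clear followed by a fill.

\section{Data Structure Setup}\label{setup}

Let $T$ be the least power of two that is at least $n^\tau$, let $m=n/T$, and let $F_0$ be the least power of two that is at least $\sqrt T$.

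\subsection{Classes and Groups}

Every color of $A$ belongs to a \emph{class}, named by a power of two between $F_0$ and $2m$. When a color with $f$ occurrences in $A$ is classified, it becomes:
\begin{itemize}
\item \textbf{rare}, of class $F_0$, if $f\le F_0/2$;
\item \textbf{intermediate}, of class $F$ with $F_0<F\le m$, if $F/4<f\le F/2$;
\item \textbf{frequent}, of class $2m$, if $f>m/2$.
\end{itemize}
Section~\ref{update} ensures that a color of class $F$ has received at most $F/8$ updates since it was last classified. Hence a rare color has at most $F_0$ occurrences, and there are fewer than $4T$ frequent colors. An intermediate color of class $F$ has more than $F/8$ and at most $F$ occurrences.

For an intermediate class $F$, put
\[
x=m/F,\qquad Q=T/x,\qquad \sigma=\big\lceil(F^2/T)^{1/3}\big\rceil .
\]
We have $Q\ge T^{3/2}/m\ge m$ because $\tau\ge4/7$. Thus
\begin{equation}\label{sizes}
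\sigma\le F\le xF=m\le Q\le T,\qquad F^2/\sigma^3\le T .
\end{equation}
The class has fewer than $8n/F=8xT$ colors. We divide it into $8x$ \emph{groups} with $T$ places each. A color that enters the class takes the first free place. Our aim is to query each group in $\tO(Q)$ time, and so the whole class in $\tO(T)$ time.

By Lemma~\ref{file}, each group keeps the occurrences of its colors, in the order of $A$, in an array of $N=\Theta(TF)$ slots, where $N$ is a power of two. The rare colors share one such array with $O(n)$ slots. A search tree on the occupied slots of an array translates a range of $A$ into a range of slots in $\tO(1)$ time.

For the rest of this section and the next, fix one group. We regard its $T$ places as its colors, so an unused place is a color with no occurrences. The group has a \emph{buffer} of fewer than $Q$ recent slot updates. Let $G$ be its array as it was before those updates. The structures below all describe $G$, and $f_c(l,r)$ denotes the frequency of $c$ in slots $[l,r)$ of $G$.

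\subsection{Marks and Labels}

Each occurrence in $G$ carries a nonnegative number of \emph{marks}, governed by three rules.
\begin{enumerate}
\item A newly filled slot has no marks.
\item When an occurrence is cleared, its marks pass to the preceding occurrence of the same color. If there is none, they are discarded.
\item After every $\sigma$th slot update applied to $G$, we \emph{refresh} a color that has had the most slot updates since its last refresh. Its marks are erased, and its occurrences numbered $\sigma,2\sigma,\ldots$ receive one mark each.
\end{enumerate}
For each color we store its occurrences in a balanced tree with subtree sizes and mark totals. The \emph{label} $e_c(l,r)$ is the number of marks of $c$ in $[l,r)$, so $0\le e_c(l,r)\le F/\sigma$. The \emph{remainder} is
\[
\rho_c(l,r)=f_c(l,r)-\sigma e_c(l,r).
\]
Let $W=\lceil2+2\ln 2T\rceil$.

\begin{lemma}\label{remainder}
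We always have $|\rho_c(l,r)|\le W\sigma$.
\end{lemma}

\begin{proof}
Put $\delta(i)=\rho_c(0,i)$. Since $\rho_c(l,r)=\delta(r)-\delta(l)$, it suffices to bound the spread $\max\delta-\min\delta$. Initially, and just after a refresh, $\delta$ takes values in $[0,\sigma)$.

A fill adds one to $\delta$ on a suffix. Suppose slot $s$ is cleared and the preceding occurrence is at $s'$. Then $\delta(i)$ is unchanged for $i\le s'$, drops by one for $i>s$, and equals the new $\delta(s+1)$ for $s'<i\le s$. If there is no preceding occurrence, all values with $i>s$ shift by the same amount, and the others equal the new $\delta(s+1)$. In every case the spread grows by at most one. By Lemma~\ref{counters}, color $c$ has had at most $\sigma(1+2\ln 2T)$ slot updates since its last refresh.
\end{proof}

\begin{lemma}[Label lists]\label{labels}
We can maintain a structure that, given $l\le r$ and $e$, counts the colors with $e_c(l,r)=e$ in $\tO(1)$ time and lists them in $\tO(1)$ time each. A slot update costs $\tO(F)$ time, and a refresh costs $\tO(F+F^2/\sigma^2)$.
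\end{lemma}

\begin{proof}
The marked occurrences of $c$ cut $\{0,\ldots,N\}$ into at most $F/\sigma+1$ runs on which $e_c(0,\cdot)$ is constant. A run for $l$, together with the same or a later run for $r$, forms a rectangle on which the label is constant. Every point $(l,r)$ with $l\le r$ lies in exactly one rectangle of $c$.

Partition each rectangle into $O(\log^2 n)$ boxes whose sides are dyadic intervals. A dictionary maps each pair (label, box) to a balanced tree of the colors that produced it. A point lies in $O(\log^2 n)$ dyadic boxes, and the trees for these boxes and label $e$ partition the colors we want.

A refresh replaces all rectangles of one color. A fill changes none. A clear changes $O(1)$ runs and leaves the labels of all pairs of other runs as they were, so it affects $O(F)$ rectangles.
\end{proof}

\subsection{Blocks and Tables}

Let $\Lambda=2W\sigma+1$ and $w_c(i)=f_c(0,i)+(\Lambda-\sigma)e_c(0,i)$. Then
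\begin{equation}\label{weight}
w_c(r)-w_c(l)=\Lambda\, e_c(l,r)+\rho_c(l,r),
\end{equation}
so this difference records both the label and the remainder.

A \emph{block} is either a dyadic subinterval of $[0,N)$ of length at least $Q$, or the special symbol $*$. There are $O(N/Q)=O(m)$ blocks. A color \emph{meets} an interval if it occurs there, and every color meets $*$. Thus each color meets $O(F\log n)$ blocks. Define Laurent polynomials by $a_c(*)=b_c(*)=1$ and
\[
a_c([i,j))=y^{-w_c(j)}-y^{-w_c(i)},\qquad b_c([i,j))=y^{w_c(j)}-y^{w_c(i)} .
\]
Marks sit only on occurrences, so $a_c(u)=b_c(u)=0$ unless $c$ meets $u$.

The \emph{level} of an interval $u$ is $\min(|u|/Q,\,x)$, and the level of $*$ is $x$. For each level $\lambda\in\{1,2,4,\ldots,x\}$ there are $O(m/\lambda)$ blocks, and at most $\lambda Q$ colors meet any one of them.

Let $\kappa$ be a sufficiently large multiple of $\log n$. At initialization we make the following independent random choices, which never change.
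\begin{itemize}
\item We sample $\kappa$ primes uniformly from the first $x\log_2 n$ primes. For a sampled prime $q$, let $\mathcal R_q=\mathbb Z_M[y]/(y^{\Lambda q}-1)$. Note that $\Lambda q=\tO(\sigma x)$.
\item For each level $\lambda$ we sample $\kappa$ uniformly random functions $h_{\lambda,1},\ldots,h_{\lambda,\kappa}$ from the set of \emph{all} blocks to $\{1,\ldots,\lambda F\}$.
\end{itemize}
The group stores two further structures.
\begin{enumerate}
\item For each pair of blocks $u,v$, a balanced tree
\[
I_{u,v}:=\text{the colors that meet both $u$ and $v$.}
\]
The nonempty trees are kept in a dictionary, with their sizes.
\item For each sampled prime $q$ and each $t\le\kappa$, a table $B_{q,t}$. For a block $u$ of level $\lambda$ and $1\le\beta\le\lambda F$, it holds
\[
B_{q,t}[u,\beta]:=\sum_{v:\,h_{\lambda,t}(v)=\beta}\ \sum_c a_c(u)\,b_c(v)\ \in\mathcal R_q .
\]
\end{enumerate}

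The rare colors need no buffer or tables. For them we keep only the label lists, with one mark on every occurrence, so that labels are exact frequencies. After each slot update we rebuild the rectangles of the affected color in $\tO(F_0^2)=\tO(T)$ time. The frequent colors are simply kept in a list.

\begin{lemma}\label{space}
The structures for all classes occupy $\tO(nm)$ space. For an empty array they can be initialized in $\tO(n)$ time.
\end{lemma}

\begin{proof}
A color of class $F$ appears $\tO(F^2)$ times in the label lists and the trees $I_{u,v}$. This totals $\tO(xTF^2)=\tO(nF)$ per intermediate class. The rare colors need $\tO(nF_0)$ space.

Each level of a table has $O(mF)$ entries of $\tO(\sigma x)$ words. Over the $8x$ groups of a class this is $\tO(m^2\sigma x)$ words. Since $F\ge\sqrt T$, we have $\sigma x=O(m/(FT)^{1/3})=O(m/\sqrt T)$. The tables therefore take $\tO(m^3/\sqrt T)=\tO(n)$ space, as $\tau\ge4/7$. In an empty group each color has one rectangle and meets only $*$, so everything can be written down in $\tO(n)$ time.
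\end{proof}

\section{Threshold Query Within a Group}\label{threshold}

An \emph{endpoint} is a multiple of $Q$ in $[0,N]$. We first undo the hashing of blocks.

\begin{lemma}\label{histogram}
Given endpoints $L\le R$ and a sampled prime $q$, we can compute
\[
H_q=\sum_c y^{\Lambda e_c(L,R)+\rho_c(L,R)}\ \in\mathcal R_q
\]
exactly. For any fixed sequence of operations, this takes $\tO(Q)$ time with high probability.
\end{lemma}

\begin{proof}
Let $\mathcal D(R)$ consist of $*$ and the $O(\log n)$ blocks in the dyadic partition of $[0,R)$, and define $\mathcal D(L)$ likewise. Telescoping gives
\[
\sum_{u\in\mathcal D(L)}a_c(u)=y^{-w_c(L)},\qquad \sum_{v\in\mathcal D(R)}b_c(v)=y^{w_c(R)} .
\]
By \eqref{weight},
\[
H_q=\sum_{u\in\mathcal D(L)}\ \sum_{v\in\mathcal D(R)}\ \sum_c a_c(u)\,b_c(v).
\]
It suffices to find the inner sum for one pair $(u,v)$. Let $\lambda$ be the level of $u$. For $t\le\kappa$, let $V_t$ be the set of blocks $v'\ne v$ with $h_{\lambda,t}(v')=h_{\lambda,t}(v)$. For every $t$,
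\begin{equation}\label{unhash}
\sum_c a_c(u)\,b_c(v)=B_{q,t}[u,h_{\lambda,t}(v)]-\sum_{v'\in V_t}\ \sum_{c\in I_{u,v'}}a_c(u)\,b_c(v').
\end{equation}
The number of subtracted terms is $Z_t=\sum_{v'\in V_t}|I_{u,v'}|$. We compute every $Z_t$ by scanning the $O(m)$ blocks, and use \eqref{unhash} for the smallest. Reading the table entry takes $\tO(\sigma x)$ time. Each subtracted term has at most four monomials, which are found in $\tO(1)$ time. By \eqref{sizes}, the total is $\tO(Q+\min_t Z_t)$.

At most $\lambda Q$ colors meet $u$, and each of them meets $O(F\log n)$ blocks. Hence
\[
\mathbf E[Z_t]\le\frac{1}{\lambda F}\sum_{v'}|I_{u,v'}|=O(Q\log n).
\]
By Markov's inequality and independence, $\min_t Z_t=O(Q\log n)$ except with probability $2^{-\kappa}$.
\end{proof}

We can now count the colors that reach a threshold. In the algorithm, labels and remainders refer to $[L,R)$.

\begin{algorithm}[H]
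\caption{Number of Colors of a Group Occurring at Least $k\ge1$ Times in Slots $[l,r)$}
\label{thresholdA}
Let $L=Q\lfloor l/Q\rfloor$ and $R=Q\lfloor r/Q\rfloor$.
\begin{enumerate}
\item For $0\le e\le F/\sigma$, find the number $n_e$ of colors with label $e$. Let $C$ be the sum of $n_e$ over all $e$ with $\sigma(e-W)\ge k$.
\item For each label $e$ with $\sigma(e-W)<k\le\sigma(e+W)$:
\begin{enumerate}
\item Choose the sampled prime $q$ that minimizes the sum of $n_{e'}$ over all $e'\ne e$ with $e'\equiv e\pmod q$.
\item Compute $H_q$. List the colors with those labels $e'$ and subtract their monomials.
\item Add to $C$ the resulting coefficients of $y^{\Lambda e+\rho}$, read as integers in $[0,M)$, for all $\rho$ with $|\rho|\le W\sigma$ and $\sigma e+\rho\ge k$.
\end{enumerate}
\item Collect the distinct colors that appear in the buffer or in slots $[L,l)\cup[R,r)$ of $G$. For each such color $c$, subtract one from $C$ if $f_c(L,R)\ge k$, and add one if its frequency in $[l,r)$ after the buffered updates is at least $k$.
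\item Return $C$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thresholdT}
Algorithm~\ref{thresholdA} always returns the correct count. For any fixed sequence of operations, it takes $\tO(Q)$ time with high probability.
\end{theorem}

\begin{proof}
We first show that after step 2, $C$ is the number of colors with $f_c(L,R)\ge k$. By Lemma~\ref{remainder}, every color counted in step 1 reaches the threshold, and no color whose label satisfies $\sigma(e+W)<k$ does. Step 2 treats the remaining labels.

Suppose a color with label $e'$ and remainder $\rho'$ contributes to the coefficient of $y^{\Lambda e+\rho}$ in $H_q$, where $|\rho|\le W\sigma$. Then
\[
\Lambda e'+\rho'\equiv\Lambda e+\rho\pmod{\Lambda q}.
\]
Since $|\rho-\rho'|\le2W\sigma<\Lambda$, this forces $\rho'=\rho$, and then $e'\equiv e\pmod q$. Step 2(b) removes all such colors with $e'\ne e$. The coefficient that remains is the number of colors with label $e$ and frequency exactly $\sigma e+\rho$. This number is at most $T<M$, so it is read correctly.

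A color not collected in step 3 has current frequency $f_c(L,R)$ in $[l,r)$. Step 3 corrects the contribution of every other color, so the returned value is correct.

By \eqref{sizes}, steps 1 and 3 take $\tO(Q)$ time. Step 2 treats $O(W)=O(\log n)$ labels. By Lemmas~\ref{labels} and~\ref{histogram}, each takes $\tO(Q)$ time with high probability, plus $\tO(1)$ per listed color. A nonzero difference of two labels has at most $\log_2 n$ prime divisors, so a sampled prime divides it with probability at most $1/x$. For each sampled prime, the sum in step 2(a) thus has expectation at most $T/x=Q$. The smallest of the $\kappa$ sums is at most $2Q$, except with probability $2^{-\kappa}$.
\end{proof}

\section{Update Operation}\label{update}

A group appends each slot update to its buffer. When the buffer holds $Q$ updates, it is emptied as follows.

\begin{algorithm}[H]
\caption{Empty the Buffer of a Group}
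\label{flush}
\begin{enumerate}
\item Apply the buffered updates to $G$ in order, performing the refreshes that fall due. Keep the occurrence trees, the label lists and the trees $I_{u,v}$ up to date. Let $S$ be the set of colors updated or refreshed, and save their old occurrences and marks.
\item For each sampled prime $q$, each $t\le\kappa$ and each level $\lambda$, form matrices over $\mathcal R_q$ by
\[
X[u,c]=a_c(u),\qquad Y[c,\beta]=\sum_{v:\,h_{\lambda,t}(v)=\beta}b_c(v),
\]
where $u$ has level $\lambda$, $c\in S$ and $1\le\beta\le\lambda F$. Form $X_{\rm old}$ and $Y_{\rm old}$ in the same way from the saved data.
\item Add $XY-X_{\rm old}Y_{\rm old}$ to the rows of level $\lambda$ in $B_{q,t}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{flushT}
Algorithm~\ref{flush} restores the structures of the group in $\tO(Q\,n^{\tau+\eps})$ time, for every outcome of the random choices.
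\end{theorem}

\begin{proof}
Each table entry is a sum of one term per color, and that term depends only on the occurrences and marks of the color. Step 3 replaces the old terms of the colors in $S$ by the new ones, so the tables are correct.

A slot update changes whether its color meets a block for $O(\log n)$ blocks. Each such change affects $O(F\log n)$ trees $I_{u,v}$, and a refresh affects none. There are $O(Q/\sigma)$ refreshes, and $|S|\le2Q$. By Lemma~\ref{labels} and \eqref{sizes}, step 1 takes
\[
\tO(QF+QF^2/\sigma^3)=\tO(QT)
\]
time.

The matrices of step 2 are assembled from $O(Qm)=O(QT)$ monomials. Each product has dimensions $O(m/\lambda)\times O(Q)\times\lambda F$, over a ring with $\tO(\sigma x)$ coefficients, and there are $\tO(1)$ products. Write
\[
\mu=1-\tau,\qquad x=n^\xi,\qquad \lambda=n^\theta,\qquad\text{where } 0\le\theta\le\xi\le\xi^*:=\mu-\tau/2 .
\]
Up to constant factors, $F=n^{\mu-\xi}$, $Q=n^{\tau-\xi}$ and $\sigma=n^{(2\mu-2\xi-\tau)/3}$. The shape of a product is $(\mu-\theta,\ \tau-\xi,\ \mu-\xi+\theta)$. This is a convex combination of $(\mu,\tau-\xi,\mu-\xi)$ and its reversal, so its exponent is at most $\omega(\mu,\tau-\xi,\mu-\xi)$. By Lemma~\ref{ring}, the products take $\tO(Q\,n^{\varphi(\xi)+\eps})$ time, where
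\[
\varphi(\xi)=\xi+\frac{2\mu-2\xi-\tau}{3}+\omega(\mu,\tau-\xi,\mu-\xi)-(\tau-\xi).
\]
It remains to show that $\varphi\le\tau$ on $[0,\xi^*]$. As $\varphi$ is convex, we need only check the two ends.

At $\xi=0$, Lemma~\ref{rect} gives $\omega(\mu,\tau,\mu)\le1+\mu^2/(4\tau)$. Therefore
\[
\varphi(0)-\tau\le\frac{2-3\tau}{3}+1+\frac{(1-\tau)^2}{4\tau}-2\tau=\frac{3+14\tau-33\tau^2}{12\tau}=0 .
\]
At $\xi=\xi^*$ the fraction in $\varphi$ vanishes. We have $\xi^*<0.129$, $0.451<\tau-\xi^*<0.452$, $\mu<0.420$ and $\mu-\xi^*<0.291$. Lemma~\ref{rect} gives $\omega(0.452,0.420,0.291)<0.891$, so
\[
\varphi(\xi^*)<0.129+0.891-0.451=0.569<\tau . \qedhere
\]
\end{proof}

An update to $A$ must also keep the classes valid. Each color has a counter of the insertions and deletions it has received since it was last classified. A new color starts as rare, and a color with no occurrences left is discarded. Let $\Delta_F=\lfloor F/(8+16\ln 2n)\rfloor$.

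\begin{algorithm}[H]
\caption{Insert or Delete an Element Whose Color $c$ Has Class $F$}
\label{updateA}
\begin{enumerate}
\item Update the trees of Section~\ref{prelim} and increment the counter of $c$.
\item Unless $c$ is frequent, perform the insertion or deletion in its slot array and process the resulting slot updates.
\item After every $\Delta_F$th update to colors of class $F$, take a color of this class with the largest counter. Reset its counter and classify it again. If its class changes, remove its occurrences from its old slot array, if any, and insert them in its new one, if any, as in step 2.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{updateT}
Algorithm~\ref{updateA} keeps every counter in class $F$ at most $F/8$. Any $2T$ consecutive updates take $\tO(T\,n^{\tau+\eps})$ time in total.
\end{theorem}

\begin{proof}
A class has at most $n$ colors at a time, and colors enter it with counter zero. Lemma~\ref{counters} bounds the counters by $\Delta_F(1+2\ln 2n)\le F/8$.

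Reclassifying a color of class $F$ inserts and removes $O(F)$ occurrences. This also holds for a frequent color, which enters a slot array only when it has at most $m/2$ occurrences. Over $2T$ updates, class $F$ causes $O((T/\Delta_F+1)F)=\tO(T)$ such insertions and removals. By Lemma~\ref{file}, there are $\tO(T)$ slot updates in all.

A slot update for a rare color takes $\tO(T)$ time. In an intermediate class, buffers are emptied at most $8x+\tO(T)/Q=\tO(x)$ times, where the term $8x$ allows for buffers that start nearly full. Since $xQ=T$ and there are $O(\log n)$ classes, Theorem~\ref{flushT} gives the bound.
\end{proof}

\paragraph{Remark.} Most of the improvement over $n^{2/3}$ does not depend on Lemma~\ref{rect}. The time analysis uses only that $4/7\le\tau<2/3$ and $\varphi(0),\varphi(\xi^*)\le\tau$. Cutting products into square blocks and using $\omega<2.372$ \cite{VXXZ} gives $\omega(a,b,c)\le a+b+c-0.628\min(a,b,c)$. With $\tau=0.605$ this yields $\varphi(0)<0.604$ and $\varphi(\xi^*)<0.601$. So that bound alone gives time $\tO(n^{0.605})$.

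\section{Range $k$-Frequency Query}\label{kfreq}

We answer the general frequency query, of which $k$-frequency is the case $k_1=k_2=k$. Because a group has only $T$ colors, we can afford to search one group in full once its count shows that it contains an answer. This replaces the random sampler of \cite{EHMS}, and it is the reason no independence assumption is needed.

For use in Appendix~\ref{worst}, the query also takes a set $U$ of at most $2T$ colors to be ignored.

\begin{algorithm}[H]
\caption{Frequency Query with Bounds $k_1\le k_2$, Ignoring $U$}
\label{query}
\begin{enumerate}
\item Evaluate every frequent color, and count those that qualify.
\item Count the qualifying rare colors by reading their label lists for each label in $[k_1,k_2]\cap[0,F_0]$.
\item In each group, use Algorithm~\ref{thresholdA} to count the colors with frequency at least $k_1$, and subtract the number with frequency at least $k_2+1$. If $k_1=0$, take the number of places in use as the first count.
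\item Evaluate each color of $U$ that occurs in $A$. If it qualifies, subtract one from the count that included it.
\item Return the sum of the counts. If some count is positive, take the first such count and return one of its colors. For the frequent colors or a group, evaluate all of its colors and return the first that qualifies and is not in $U$. For the rare colors, list qualifying colors until one outside $U$ appears.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{queryT}
Algorithm~\ref{query} is always correct, and its output does not depend on the random choices. It takes $\tO(T)$ time with high probability, even if operations are chosen on the basis of earlier answers.
\end{theorem}

\begin{proof}
The frequent colors, the rare colors and the groups partition the colors of $A$. Each count is exact, so the output is correct. The classes, groups, slots, marks and lists all evolve deterministically. Randomness affects only the route by which Algorithm~\ref{thresholdA} reaches its exact count. Hence the output is a function of the sequence of operations.

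It follows that a sequence of operations chosen from the answers is independent of the random choices, and we may treat it as fixed. By Theorem~\ref{thresholdT} and a union bound, step 3 takes $8x\cdot\tO(Q)=\tO(T)$ time per class with high probability. The other steps evaluate or list $O(T)$ colors and read $O(F_0)$ counts.
\end{proof}

Appendix~\ref{worst} combines Theorems~\ref{updateT} and~\ref{queryT} to prove Theorem~\ref{main}.

\section{Range Least Frequent, Mode and Selection Queries}\label{others}

\begin{corollary}
The bounds of Theorem~\ref{main} also hold for finding a least frequent color of a range, whether or not frequency zero is allowed. They hold as well for finding a color with the $j$th largest frequency, where $j$ is part of the query. The case $j=1$ is range mode.
\end{corollary}

\begin{proof}
Let $C(k_1,k_2)$ be the count returned by a frequency query on the range. The least frequency of a color present in the range is the smallest $k$ with $C(1,k)>0$. If zero is allowed, use $C(0,k)$ instead. The $j$th largest frequency, counted with multiplicity, is the largest $k$ with $C(k,n)\ge j$. Each condition is monotone in $k$, so binary search finds $k$ with $O(\log n)$ queries. One more query, with $k_1=k_2=k$, returns the color.
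\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{ring} and~\ref{counters}}\label{tools}

\begin{proof}[Proof of Lemma~\ref{ring}]
Round $a$, $b$ and $c$ up to multiples of $\eps/6$. This raises $\omega(a,b,c)$ by at most $\eps/2$ and leaves finitely many shapes. For each shape, fix a recursive bilinear algorithm over $\mathbb Q$ whose exponent is within $\eps/4$ of optimal. Take a prime that divides no denominator in these algorithms, and let $M$ be its least power above $n$. The algorithms remain valid over $\mathbb Z_M[y]/(y^p-1)$, where each ring operation takes $\tO(p)$ time by fast polynomial multiplication.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{counters}]
Let $\Phi=\sum_i\exp(z_i/(2\Delta))$, where the $z_i$ are the counters. We claim that $\Phi\le2s$ between rounds. Initially $\Phi=s$. Let $E$ be the largest term of $\Phi$ just before a reset. If $E<2$, then $\Phi<2s$.

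Suppose $E\ge2$. A counter whose net increase in the round is $d>0$ has raised $\Phi$ by at most $Ed/(2\Delta)$, so $\Phi$ has grown by at most $E/2$. The reset lowers it by $E-1\ge E/2$. This proves the claim. Every counter is therefore at most $2\Delta\ln 2s$ between rounds, and it gains at most $\Delta$ within a round.
\end{proof}

\section{Worst-Case Insert and Delete Operations}\label{worst}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the standard method of alternating between two copies of the structure. Divide the insertions and deletions into phases of $T$. During phase $i$, one copy is frozen and reflects all phases up to $i-2$. The other copy, which was frozen during phase $i-1$, processes phases $i-2$ and $i-1$. By Theorem~\ref{updateT}, it finishes within the phase if we run it for $\tO(n^{\tau+\eps})$ steps per update. The copies then exchange roles. Separately, we keep the trees of Section~\ref{prelim} for the current array, at $\tO(1)$ worst-case cost per update.

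At a query, the frozen copy is missing at most $2T$ updates. Let $U$ be the set of their colors. We translate the range to the frozen array by undoing these updates in reverse order. Undoing an insertion at position $j$ decrements each end of the range that exceeds $j$, and undoing a deletion increments it. This takes $O(T)$ time and preserves the frequency of every color outside $U$.

We run Algorithm~\ref{query} on the frozen copy, ignoring $U$. We then evaluate, in the current array, the colors of $U$ that still occur there. Together these give the count and a qualifying color. The state of the frozen copy, apart from its tables and random choices, is determined by the sequence of operations. So the answers still do not depend on the random choices, and by Theorem~\ref{queryT} the query takes $\tO(T)$ time with high probability.

By Lemma~\ref{space}, initialization takes $\tO(n)$ time and the two copies occupy $\tO(n^{2-\tau})=O(n^{1.42})$ space. The working space of Algorithm~\ref{flush} is bounded by its running time $\tO(n^{2\tau+\eps})$, which is smaller. Starting from $\eps/2$ in place of $\eps$ absorbs the logarithmic factors.
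\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABZ} A. Amanov, M. van den Berg and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{C14} T. M. Chan, S. Durocher, K. G. Larsen, J. Morrison and B. T. Wilkinson. Linear-space data structures for range mode query in arrays. \emph{Theory of Computing Systems} 55, 2014.

\bibitem{C15} T. M. Chan, S. Durocher, M. Skala and B. T. Wilkinson. Linear-space data structures for range minority query in arrays. \emph{Algorithmica} 72, 2015.

\bibitem{CDXZ} S. Chi, R. Duan, T. Xie and T. Zhang. Faster min-plus product for monotone instances. STOC 2022.

\bibitem{DS} P. Dietz and D. Sleator. Two algorithms for maintaining order in a list. STOC 1987.

\bibitem{dG} F. di Gravina. Faster deterministic batched range mode. arXiv:2610.24273, 2026.

\bibitem{EHMS} H. El-Zein, M. He, J. I. Munro and B. Sandlund. Improved time and space bounds for dynamic range mode. ESA 2018. arXiv:1807.03827.

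\bibitem{GPVX} Y. Gu, A. Polak, V. Vassilevska Williams and Y. Xu. Faster monotone min-plus product, range mode, and single source replacement paths. ICALP 2021. arXiv:2105.02806.

\bibitem{HKNS} M. Henzinger, S. Krinninger, D. Nanongkai and T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.

\bibitem{JX} C. Jin and Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. STOC 2022. arXiv:2202.11250.

\bibitem{KMS} D. Krizanc, P. Morin and M. Smid. Range mode and range median queries on lists and trees. ISAAC 2003.

\bibitem{LO} C. Levcopoulos and M. H. Overmars. A balanced search tree with $O(1)$ worst-case update time. \emph{Acta Informatica} 26, 1988.

\bibitem{LR} G. Lotti and F. Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoretical Computer Science} 23, 1983.

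\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem{Pagh} R. Pagh. Compressed matrix multiplication. \emph{ACM Transactions on Computation Theory} 5, 2013.

\bibitem{SX} B. Sandlund and Y. Xu. Faster dynamic range mode. ICALP 2020. arXiv:2004.08777.

\bibitem{Uz} P. Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\bibitem{VX} V. Vassilevska Williams and Y. Xu. Truly subcubic min-plus product for less structured matrices, with applications. SODA 2020. arXiv:1910.04911.

\bibitem{VXXZ} V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou. New bounds for matrix multiplication: from alpha to omega. SODA 2024.

\bibitem{W} D. E. Willard. A density control algorithm for doing insertions and deletions in a sequentially ordered file in a good worst-case time. \emph{Information and Computation} 97, 1992.

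\end{thebibliography}
\end{document}
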